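\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{conjecture}[subsection]{Conjecture}

\begin{document}

\title[Fuglede's conjecture fails by parity]{Fuglede's conjecture fails for 36 cubes, by a parity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge5$ and $A=\{0,e_1,\dots,e_5\}\subset\Z^n$. We show that the union of the $36$ unit cubes placed at the points of $A-3A$ has an orthonormal basis of exponentials but does not tile $\R^n$ by translations. This gives a short proof of Tao's theorem that Fuglede's conjecture is false in these dimensions. No large parameters or estimates are involved: a tiling would split five points into pairs.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ have finite positive Lebesgue measure $|\Omega|$. A \emph{spectrum} of $\Omega$ is a set $\Lambda\subset\R^n$ for which the functions $|\Omega|^{-1/2}e^{2\pi i\lambda\cdot z}$, $\lambda\in\Lambda$, are an orthonormal basis of $L^2(\Omega)$. The set $\Omega$ \emph{tiles} $\R^n$ if $\sum_{t\in T}1_\Omega(z-t)=1$ almost everywhere for some (necessarily countable) $T\subset\R^n$. For finite subsets of $\Z^n$ we use the same definitions with counting measure, written $\#$.

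\begin{conjecture}[Fuglede \cite{fuglede}]
The sets that have a spectrum are exactly the sets that tile $\R^n$.
\end{conjecture}

Tao \cite{tao} found sets that have a spectrum and do not tile, for all $n\ge5$. The dimension was lowered to four by Matolcsi \cite{mat}, to three by Kolountzakis and Matolcsi \cite{km}, and to two in a recent preprint of Zhang \cite{zhang}. All of these proofs begin with a counterexample in a finite group and repeat it periodically over a very large box. A density estimate then locates a window, away from the boundaries of the translated boxes, in which a supposed tiling must look like a tiling of the finite group. The parameters suggested in \cite{tao} give $6\cdot10^{100}$ cubes, and the planar example in \cite{zhang} has $564{,}540$ squares.

We prove Tao's theorem without this step. Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$.

\begin{theorem}\label{thm:main}
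Let $n\ge5$, and put
\[
A:=\{0,e_1,\dots,e_5\},\qquad E:=A-3A=\{a-3b: a,b\in A\}.
\]
The compact set $\Omega:=E+[0,1]^n$, a union of $36$ unit cubes, has a spectrum and does not tile $\R^n$. Hence Fuglede's conjecture fails in every dimension $n\ge5$.
\end{theorem}

The idea is to repeat $A$ along a reflected, dilated copy of itself, instead of along a box. The factor $3$ is suited to both halves of the theorem. The set $A$ has a spectrum in $\frac13\Z^n$, and this gives a spectrum for $A-3A$. On the other hand, because $\#A$ is even, any tiling by $A$ that uses the position $0$ must also use a position $-2a$ with $a\in A\setminus\{0\}$. A tiling by $A-3A$ would use the position $-3a$ as well, and these two copies of $A$ overlap.

The Hadamard matrix of Section \ref{sec:finite} is the one used in \cite{tao}, rearranged into its well-known circulant form; such matrices go back to Butson \cite{butson}. The product construction of the spectrum and the passage from $\Z^n$ to $\R^n$ are standard (see \cite{jp,tao,zhang}), and we include their proofs. The parity step is a form of the Frobenius congruence behind the dilation lemma for tilings \cite{tijdeman,szegedy,gt}. We use it at a prime that divides the size of the tile, as Szegedy \cite{szegedy} did for tiles of prime size. What appears to be new is the choice of the set $A-3A$, and the observation that this one congruence prevents it from tiling.

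The proof uses no outside result except Parseval's identity. At the end we indicate how the construction extends to dimensions four and three. We say nothing about dimensions one and two, or about the converse direction of the conjecture.

\section{The finite model: a spectrum for six points}\label{sec:finite}

Let $V\subset\Z^n$ consist of $0$ and the five cyclic shifts of $(0,1,2,2,1)$, each padded with $n-5$ zeros. Define the $\Z^n$-periodic function
\[
m(\xi):=\sum_{a\in A}e^{2\pi i\xi\cdot a}=1+\sum_{j=1}^5e^{2\pi i\xi_j}.
\]

\begin{theorem}\label{thm:finite}
If $v,v'\in V$ are distinct, then $m\bigl(\frac{v-v'}{3}\bigr)=0$.
\end{theorem}

\begin{proof}
Up to a sign and a cyclic shift, the first five coordinates of $v-v'$ are congruent modulo $3$ to one of
\begin{align*}
&(0,1,2,2,1),\\
(0,1,2,2,1)-(1,0,1,2,2)\equiv{}&(2,1,1,0,2),\\
(0,1,2,2,1)-(2,1,0,1,2)\equiv{}&(1,0,2,1,2).
\end{align*}
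Each of these has one $0$, two $1$'s and two $2$'s, and signs and shifts preserve this count modulo $3$. So the sum equals $2(1+\omega+\omega^2)=0$, where $\omega=e^{2\pi i/3}$.
\end{proof}

\section{The discrete model: 36 points in $\Z^n$}\label{sec:discrete}

The elements of $A$ are distinct modulo $3$, so a point $a-3b$ of $E$ determines $a$ and $b$. In particular $\#E=36$.

\begin{theorem}\label{thm:discrete}
The set $E$ has the spectrum $\Gamma:=\{\frac v3+\frac w9: v,w\in V\}$, but it does not tile $\Z^n$.
\end{theorem}

\begin{proof}
Take distinct pairs $(v,w),(v',w')\in V^2$, and let $\xi:=\frac{v-v'}3+\frac{w-w'}9$. Since $m$ is periodic,
\[
\sum_{x\in E}e^{2\pi i\xi\cdot x}=m(\xi)\,m(-3\xi)=m(\xi)\,m\Bigl(\frac{w'-w}3\Bigr).
\]
By Theorem \ref{thm:finite}, the second factor vanishes if $w\ne w'$, and the first vanishes if $w=w'$. We thus have $36$ orthogonal exponentials on a set of $36$ points, so $\Gamma$ is a spectrum.

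Now suppose that the translates $t+E$, $t\in T$, partition $\Z^n$. We may assume $0\in T$. Each translate $t+E$ is the disjoint union of the six sets $(t-3b)+A$, $b\in A$. So, with $S:=T-3A$,
\begin{equation}\label{eq:unique}
\text{each point of $\Z^n$ is uniquely of the form $s+a$, with $s\in S$ and $a\in A$.}
\end{equation}
Since $0\in T$, the set $S$ contains $-3A$, and in particular it contains $0$.

For $a\in A$, apply \eqref{eq:unique} to the point $-a$: there is exactly one $a^*\in A$ with
\[
-a-a^*\in S.
\]
This condition is symmetric in $a$ and $a^*$, so $a\mapsto a^*$ is an involution of $A$. It fixes $0$, because $0\in S$. The other five elements cannot be split into pairs, so it also fixes some $a\ne0$, which means that $-2a\in S$. But $-3a\in S$ too, and
\[
(-2a)+0=(-3a)+a
\]
contradicts \eqref{eq:unique}.
\end{proof}

\section{The continuous model: 36 cubes in $\R^n$}\label{sec:continuous}

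\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Q:=[0,1)^n$. We may replace $\Omega$ by $E+Q$, which differs from it by a null set.

We claim that $\Gamma+\Z^n$ is a spectrum. For $f\in L^2(\Omega)$, use Parseval's identity first on $Q$, with frequencies $\Z^n$, and then on $E$, with frequencies $\Gamma$:
\begin{align*}
\sum_{\gamma\in\Gamma}\sum_{k\in\Z^n}\Bigl|\int_\Omega f(z)e^{-2\pi i(\gamma+k)\cdot z}\,dz\Bigr|^2
&=\sum_{\gamma\in\Gamma}\int_Q\Bigl|\sum_{x\in E}f(x+y)e^{-2\pi i\gamma\cdot(x+y)}\Bigr|^2dy\\
&=36\int_Q\sum_{x\in E}|f(x+y)|^2\,dy=36\,\|f\|_{L^2(\Omega)}^2.
\end{align*}
So the unit vectors $\frac16e^{2\pi i(\gamma+k)\cdot z}$ satisfy Parseval's identity in $L^2(\Omega)$. They are therefore complete, and taking $f$ to be one of them shows that they are orthogonal.

Suppose that $\sum_{t\in T}1_\Omega(z-t)=1$ almost everywhere. A countable union of null sets is null, so this identity holds at every point of some coset of $\Z^n$. After translating $T$, we may take the coset to be $\Z^n$ itself. For $z\in\Z^n$ we have $z-t\in E+Q$ if and only if $z-\lceil t\rceil\in E$, where $\lceil t\rceil$ is $t$ with each coordinate rounded up. Hence the sets $\lceil t\rceil+E$, $t\in T$, partition $\Z^n$, contrary to Theorem \ref{thm:discrete}.
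\end{proof}

We close with two variants, which are not needed for Theorem \ref{thm:main}.

For $n=4$, replace $e_5$ by $-(e_1+\dots+e_4)$ and keep only the first four coordinates of each $v\in V$. The five original coordinates of $v$ sum to a multiple of $3$, so the products $v\cdot a$ are unchanged modulo $3$. Thus Theorem \ref{thm:finite} still holds, and Sections \ref{sec:discrete} and \ref{sec:continuous} apply as written. This lowering of the dimension follows Matolcsi \cite{mat}.

For $n=3$, Kolountzakis and Matolcsi \cite[Section 3]{km} give six-element sets $A,V\subset\{0,\dots,7\}^3$, with $0\in A$, such that $\sum_{a\in A}e^{2\pi i(v-v')\cdot a/8}=0$ for all distinct $v,v'\in V$. As above, $A-8A$ has the spectrum $\frac18V+\frac1{64}V$, and a tiling by $A-8A$ would give a set $S\supset-8A$ with $1_A*1_S=1$. Convolve eight more times with $1_A$ and apply the Frobenius identity modulo $3$ twice:
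\[
1_{9A}*1_S\equiv 1_A^{*9}*1_S=6^8\equiv0\pmod 3 .
\]
Evaluating at $0$, we see that the number of $a\in A$ with $-9a\in S$ is divisible by $3$. One such element is $0$, so there is another, $a\neq0$. Then $(-8a)+0=(-9a)+a$ is covered twice, a contradiction. By the argument of this section, the $36$ cubes $A-8A+[0,1]^3$ therefore form a counterexample in $\R^3$.

\end{document}
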